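\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsq}{\quad\rule{.9ex}{.9ex}}

\begin{document}

\begin{center}
{\large\bf Approximate Squaring: A Short Proof of the Exceptional Set Bound} \\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
We give a short proof of the main theorem of Lagarias and Sloane on the map
$f(r) := r \lceil r \rceil$. The theorem says that, for fixed $d$, the
numerators $l$ for which the orbit of $l/d$ first meets $\ZZ$ at step $j$ fill
out residue classes modulo $d^{j+1}$, and that only $O(x^{1-\alpha_d+\eps})$
numerators up to $x$ have orbits that miss $\ZZ$ altogether. We label each such
numerator by the first few fractional parts in its orbit, observe that the
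labels are distinct, and count labels with a finite product of geometric series.
This gives the same exponent $\alpha_d$, with an explicit constant.
The proof also applies to $r \lfloor r \rfloor$ and
$\lfloor r \rfloor (1+\{r\})$.

\bigskip\noindent
AMS 2020 Classification: Primary 26A18; Secondary: 11A07, 11B83

\section{Introduction}\label{Sec1}

This paper concerns the orbits of rational numbers under the
``approximate squaring'' map
$$
f(r) := r \lceil r \rceil ~.
$$
Each step multiplies by an integer, so each denominator in an orbit divides the
one before it. It is conjectured in [Lagarias and Sloane 2004] that the
denominator eventually drops to $1$ whenever $r>1$. The main theorem of that
paper, restated as Theorem~\ref{Th2} below, shows that the exceptions with a
given denominator are sparse. Our purpose is to prove that theorem more simply.

The idea is to compare two orbits. For example, starting at $\frac54$ and at
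$\frac54+16$ we get
$$
\frac54 ,~ \frac52 ,~ \frac{15}{2} ,~ 60
\qquad \mbox{and} \qquad
\frac{69}{4} ,~ \frac{621}{2} ,~ \frac{193131}{2} ,~ 9324944073 ~.
$$
Both have fractional parts $\frac14, \frac12, \frac12, 0$. We will see that the
shifts which preserve these four fractional parts are exactly the multiples of
$16 = 4 \cdot 2 \cdot 2$, the product of the first three denominators. In
general, a starting value is pinned down by its first few fractional parts once
the product of their denominators is large enough. So it suffices to count
strings of fractions.

The original proof expands every iterate in a mixed radix that changes with the
iterate. Two inductions, the first on four statements at once, follow the digits
and carries in order to count the residue classes with a prescribed chain of
denominators. The chains are then enumerated by their break-points and estimated
one at a time. The closest later work is [Azevedo et al.\ 2014], where the
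classes with a given stopping time are counted by solving quadratic congruences
modulo prime powers and applying the Chinese remainder theorem. That paper
deduces that the exceptions have density zero, but gives no power saving, and we
know of no proof of the power saving besides the original one. Both papers
determine exactly how many classes occur. An upper bound needs only an
injection, and so the proof below uses no digit expansions, solves no
congruences, and does not treat the chains separately.

Several ingredients are borrowed. Stopping an orbit when the product of its
denominators passes a threshold is a device of Lagarias and Sloane. The
expansion of $f(r+t)$ for integral $t$ is used in
[Azevedo et al.\ 2014, Proposition 2.2], and our proof of part (1) of
Theorem~\ref{Th2} is essentially theirs. The coprimality that lets us read this
expansion in the opposite direction corresponds to the nonvanishing derivative
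in the proof of their Theorem 2.3. Lemma~\ref{Le1} is an analogue of the parity
vector theorem for the $3x+1$ map ([Terras 1976], [Everett 1977]), where
following the difference of two orbits is a familiar method; see
[Vasilyev 2026, Theorem 3.1] for a recent instance. Bounding a count by a
Dirichlet series is Rankin's trick [Rankin 1938].

Section~\ref{Sec2} recalls the case of denominator $2$, as motivation only.
Section~\ref{Sec3} contains the whole proof, which relies on no outside results.
In Section~\ref{Sec4} we apply it to two maps built from the floor function. For
one of them this sharpens a density theorem of [Carvalho 2026].

\paragraph{Notation:}
We write $\{r\} = r - \lfloor r \rfloor$ for the fractional part, $f^{(j)}$ for
the $j$-th iterate, and $\phi$ for Euler's function. The {\em denominator} of a
rational number is always taken in lowest terms. The {\em stopping time} of $r$
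is the least $j \ge 0$ with $f^{(j)}(r) \in \ZZ$, or $\infty$ if there is none.
For $p$ prime and $k \ge 1$, $p^k \| d$ means that $p^k$ is the highest power of
$p$ dividing $d$. Empty products equal $1$. Cited results are numbered as in the
arXiv versions.

\section{Denominator $2$}\label{Sec2}

Here every orbit can be compared with the fixed point $\frac12$. The result is
[Lagarias and Sloane 2004, Theorem 1], and the argument is from the introduction
to [Azevedo et al.\ 2014].

\begin{theorem}\label{Th1}
If $t$ is an odd multiple of $2^v$, $v \ge 0$, then $\frac12+t$ has stopping
time $v+1$.
\end{theorem}

\paragraph{Proof.}
We have $f(\frac12+t) = \frac12 + t(2t+3)/2$. Since $2t+3$ is odd, each step
removes exactly one factor of $2$ from the displacement $t$. The displacement
first fails to be an integer after $v+1$ steps, when it is half an odd
integer. \bsq

\section{Denominator $d$}\label{Sec3}

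Fix $d \ge 2$. Call a positive integer $l$ {\em exceptional} if no iterate of
$l/d$ is an integer, and let $M_d(x)$ be the number of exceptional $l \le x$.
We do not assume that $l$ is prime to $d$. The following is
[Lagarias and Sloane 2004, Theorem 2].

\begin{theorem}\label{Th2}
(1) For each $j \ge 0$, the positive integers $l$ such that $l/d$ has stopping
time $j$ are the positive members of a union of residue classes modulo
$d^{j+1}$.

(2) For all $\eps>0$ and $x \ge 1$,
\begin{equation}\label{EqBound}
M_d(x) \le C(d,\eps)\, x^{1-\alpha_d+\eps} ~,
\end{equation}
where
\begin{equation}\label{EqAlpha}
\alpha_d ~:=~ \min_{q \mid d,\ q>1} \log_q \frac{q}{\phi(q)}
~=~ \min_{p^k \| d} \frac{\log \left( 1+\frac{1}{p-1} \right)}{k \log p}
~>~ 0 ~.
\end{equation}
\end{theorem}

\paragraph{Note:}
The proof gives
$C(d,\eps) = d^{1-\alpha_d+\eps} \prod_{q \mid d,\ q>1} (1-q^{-\eps})^{-1}$.

\bigskip
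We need one lemma. For $r \in \QQ$ and $m \ge 0$ define the {\em word}
$$
W_m(r) := \left( \{r\},\, \{f(r)\},\, \ldots,\, \{f^{(m)}(r)\} \right) ~,
$$
whose entries we call {\em letters}. Let $d_i$ be the denominator of
$f^{(i)}(r)$, which is also that of the corresponding letter. Recall that
$d_{i+1}$ divides $d_i$.

\begin{lemma}\label{Le1}
For $r, t \in \QQ$ and $m \ge 0$, we have $W_m(r+t) = W_m(r)$ if and only if
$t \in d_0 d_1 \cdots d_{m-1} \ZZ$.
\end{lemma}

\paragraph{Proof.}
We use induction on $m$, for all $r$ and $t$ at once. Each condition implies
that $t \in \ZZ$, and for $m=0$ that is all either one says. So let $m \ge 1$
and $t \in \ZZ$. Then
\begin{equation}\label{EqShift}
f(r+t) = (r+t)(\lceil r \rceil + t) = f(r) + \frac{tu}{d_0} ~,
\qquad u := d_0 r + d_0 (\lceil r \rceil + t) ~.
\end{equation}
Since $d_0 r$ is the numerator of $r$, the integer $u$ is prime to $d_0$, and
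hence to every $d_i$. The words $W_m(r+t)$ and $W_m(r)$ have the same first
letter. By the induction hypothesis, applied to $f(r)$ and $tu/d_0$, their
remaining letters agree if and only if $tu/d_0 \in d_1 \cdots d_{m-1} \ZZ$.
This says that $d_0 d_1 \cdots d_{m-1}$ divides $tu$, or equivalently that it
divides $t$. \bsq

\paragraph{Proof of Theorem~\ref{Th2}.}
We take $r = l/d$, so that every $d_i$ divides $d$.

(1) Changing $l$ by a multiple of $d^{j+1}$ changes $r$ by a multiple of $d^j$,
which by Lemma~\ref{Le1} leaves $W_j(r)$ unchanged. The stopping time is $j$
exactly when the last letter of $W_j(r)$ is $0$ and the others are not.

(2) Define the {\em norm} $N(w)$ of a word $w$ to be the product of the
denominators of its letters. If $l$ is exceptional then every $d_i \ge 2$, so
there is a least $m \ge 0$ with $d_0 d_1 \cdots d_m > l$. For this $m$, give $l$
the {\em label} $w(l) := W_m(l/d)$. Since $d_0 \cdots d_{m-1} \le l$ and
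$d_m \le d$,
\begin{equation}\label{EqNorm}
l < N(w(l)) \le d\,l ~.
\end{equation}

Different exceptional numbers have different labels. Indeed, if
$w(l) = w(l') = w$, then by Lemma~\ref{Le1} the difference $l'-l$ is a multiple
of $d \cdot d_0 \cdots d_{m-1}$, and hence of $N(w)$. But $l$ and $l'$ both lie
strictly between $0$ and $N(w)$, so $l=l'$.

We now count labels. The denominators in a label never increase. So a label is
obtained by writing down, for each divisor $q>1$ of $d$ in decreasing order, a
possibly empty block of letters with denominator $q$. There are $\phi(q)^n$ such
blocks of length $n$, each of norm $q^n$. By \eqref{EqNorm}, the label of an
exceptional $l \le x$ has norm at most $dx$. Therefore, for any $s>0$,
\begin{equation}\label{EqProd}
M_d(x) ~\le~ \sum_{{\rm labels}\ w} \left( \frac{dx}{N(w)} \right)^{s}
~\le~ (dx)^s \prod_{q \mid d,\ q>1} \ \sum_{n=0}^{\infty}
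\left( \frac{\phi(q)}{q^s} \right)^{n} ~.
\end{equation}
The definition of $\alpha_d$ gives $1 \le \phi(q) \le q^{1-\alpha_d}$ for each
of these $q$. Thus $s = 1-\alpha_d+\eps$ is positive and satisfies
$\phi(q)/q^s \le q^{-\eps}$. Summing the geometric series yields
\eqref{EqBound}.

It remains to compare the two minima in \eqref{EqAlpha}. Call the second one
$\gamma$. Then $\gamma>0$, and $p/(p-1) \ge p^{k\gamma}$ whenever $p^k \| d$.
Multiplying over the primes $p$ that divide a given divisor $q>1$ of $d$, we get
$q/\phi(q) \ge q^{\gamma}$. Equality holds when $q$ is a prime power $p^k \| d$
at which the minimum $\gamma$ is attained. Hence $\alpha_d = \gamma$. \bsq

\paragraph{Remarks.}

(1) The exact count in [Lagarias and Sloane 2004, Lemma 1] was not needed, but
it follows quickly. By our Lemma~\ref{Le1}, the rationals sharing the word
$W_m(r)$ form a coset of $d_0 \cdots d_{m-1}\ZZ$, and this splits into $d_m$
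cosets of $d_0 \cdots d_m \ZZ$ with different next letters. The only possible
next letters are the $d_m$ multiples of $1/d_m$ in $[0,1)$, so all of them
occur. By induction, every word in which each denominator divides the preceding
one occurs. Thus a chain $d_m \mid \cdots \mid d_0 \mid d$ arises from exactly
$\phi(d_0) \cdots \phi(d_m)$ classes of $l$ modulo
$d \cdot d_0 \cdots d_{m-1}$.

(2) Suppose $d \ge 3$ and the first minimum in \eqref{EqAlpha} is attained at
only one divisor $q_0$, as happens when $d$ is a prime power. Then the $\eps$
can be dropped. Put $\beta = 1-\alpha_d$. Since $\phi(d) \ge 2$ we have
$\beta>0$, and so $q_0^{\beta} = \phi(q_0) \ge 2$. If deleting the $q_0$-block
from a label leaves the word $v$, then the number of ways to restore that block
with total norm at most $dx$ is at most
$$
\sum_{n \ge 0 \,:\ q_0^n \le dx/N(v)} q_0^{n\beta}
~\le~ 2 \left( \frac{dx}{N(v)} \right)^{\beta} ~.
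$$
Now sum over $v$ as in \eqref{EqProd}, with $s=\beta$ and the factor for $q_0$
omitted. The remaining series converge, so $M_d(x) = O_d(x^{1-\alpha_d})$.

\section{Maps using the floor function}\label{Sec4}

The proof uses only two properties of $f$, and so has a wider scope.

\begin{theorem}\label{Th3}
Suppose $g : \QQ \rightarrow \QQ$ satisfies, for all $r \in \QQ$ and all
integers $t \neq 0$:

(a) the denominator of $g(r)$ divides that of $r$;

(b) the denominator of $(g(r+t)-g(r))/t$ equals that of $r$.

\noindent
Then Theorem~\ref{Th2} holds for $g$ in place of $f$, with the same $\alpha_d$
and $C(d,\eps)$.
\end{theorem}

\paragraph{Proof.}
Property (a) gives $d_{i+1} \mid d_i$. Property (b) gives
$g(r+t) = g(r) + tu/d_0$ for an integer $u$ prime to $d_0$ (take $u=1$ if
$t=0$), which replaces \eqref{EqShift}. The rest of Section~\ref{Sec3} is
unchanged. \bsq

\bigskip
For example, $r \lfloor r \rfloor$ satisfies (a), and its quotient in (b) is
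$r + \lfloor r \rfloor + t$. This case was anticipated by Lagarias and Sloane.
The map $\lfloor r \rfloor (1+\{r\})$ also satisfies (a), and its quotient is
$1+\{r\}$. For that map, [Carvalho 2026] proves the periodicity in part (1) and
shows that the exceptional numerators have density zero. Theorem~\ref{Th3}
bounds their number up to $x$ by $C(d,\eps)\, x^{1-\alpha_d+\eps}$.

\section*{References}
\begin{description}

\item[{[Azevedo et al.\ 2014]}]
A. Azevedo, M. Carvalho and A. Machiavelo,
Dynamics of a quasi-quadratic map,
{\em J. Difference Equ. Appl.}, {\bf 20} (2014), 36--48; arXiv:1210.0042.

\item[{[Carvalho 2026]}]
A. Carvalho,
Rational dynamics of a prime-representing map,
preprint, 2026; arXiv:2605.21802.

\item[{[Everett 1977]}]
C. J. Everett,
Iteration of the number-theoretic function $f(2n)=n$, $f(2n+1)=3n+2$,
{\em Adv. Math.}, {\bf 25} (1977), 42--45.

\item[{[Lagarias and Sloane 2004]}]
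J. C. Lagarias and N. J. A. Sloane,
Approximate squaring,
{\em Experimental Math.}, {\bf 13} (2004), 113--128; arXiv:math/0309389.

\item[{[Rankin 1938]}]
R. A. Rankin,
The difference between consecutive prime numbers,
{\em J. London Math. Soc.}, {\bf 13} (1938), 242--247.

\item[{[Terras 1976]}]
R. Terras,
A stopping time problem on the positive integers,
{\em Acta Arith.}, {\bf 30} (1976), 241--252.

\item[{[Vasilyev 2026]}]
O. Vasilyev,
Real step maps: a Terras theorem and a map whose orbits almost all diverge,
preprint, 2026; arXiv:2612.13882.

\end{description}

\end{document}
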